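\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large Sharp bounds for the potential function\\
of a recurrent random walk on $\Z$\\[1mm]
in terms of its ladder heights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $a$ be the potential function of a recurrent random walk on $\Z$, $Z$ its ascending ladder height and $f_r$ the renewal function of its descending ladder heights. Uchiyama proved that $\liminf a(x)/f_r(x)=0$ if $EZ=\infty$, and suggested that the ratio tends to zero. We show that it can be unbounded, that it is always $o(\log x)$, and that this rate is optimal. The upper bound comes from a two-sided estimate of $a(x)+a(-x)$ valid for every recurrent walk. The ratio does tend to zero under a sharp integral test on the truncated mean of $Z$, and throughout the domains of attraction of stable laws. We also prove that the series defining $a$ converges absolutely for every aperiodic walk, as conjectured by Kesten.\footnote{{\it key words}: recurrent random walk; potential function; ladder height; Wiener--Hopf factorization; sumset}
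\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ integer valued random variables, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. Our standing assumption is that
\vskip2mm
\quad $(S_n)$ is an \textit{irreducible} and \textit{recurrent} Markov chain on $\Z$.
\vskip2mm\noindent
No moment of $X$ is assumed to be finite. Write $\sigma^2=EX^2\le\infty$, $p^n(x)=P[S_n=x]$ and $p=p^1$. The potential function of the walk is
\begin{equation}\label{def_a}
a(x)=\sum_{n=0}^\infty\big[p^n(0)-p^n(-x)\big].
\end{equation}
The convergence of this series and the basic theory of $a$ are due to Spitzer \cite[Chapter 7]{S}.

Let $Z\ge1$ be the first strictly ascending ladder height, and $W\ge0$ the absolute value of the first weakly descending one. Denote their renewal sequences by $u$ and $v$. Thus $u(k)=\sum_{n\ge0}P[Z_1+\cdots+Z_n=k]$ for independent copies $Z_i$ of $Z$. For real $x>0$ put
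\[
U(x)=\sum_{0\le k<x}u(k),\qquad f_r(x)=\sum_{0\le k<x}v(k).
\]

Uchiyama \cite[Theorem 1]{U} showed that $a(x)/f_r(x)$ has a finite positive limit as $x\to\infty$ if $EZ<\infty$, and that
\begin{equation}\label{liminf}
\liminf_{x\to\infty}a(x)/f_r(x)=0\qquad\mbox{if}\quad EZ=\infty .
\end{equation}
He suggested that the lower limit in (\ref{liminf}) is a limit, and confirmed this in several cases \cite[Section 1, Remark 2.1(e), Lemma 5.1]{U}. These include the walks for which $a(-x)$ is almost increasing. They also include the walks attracted to a stable law, with the proviso that $P[S_n>0]$ converge when that law is Cauchy.

For walks with $EX=0$ and $\sigma^2=\infty$ the size of $a$ is studied further in \cite{Upot}. With $m(x)=\int_0^xdy\int_y^\infty P[|X|>t]dt$, it is proved there that $a(x)+a(-x)\ge cx/m(x)$ for large $x$. A matching upper bound is proved under a side condition called (H), and exact asymptotics are found for relatively stable walks and for walks with one dominant tail. For centred L\'evy processes, Grzywny, Le\.zaj and Mi\'sta \cite[Section 2]{GLM} estimate the analogue of $a(x)+a(-x)$ from both sides under a lower scaling condition of index greater than one. All these upper bounds rest on some regularity of the law of the increments.

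In this paper we remove such assumptions. We prove that
\begin{equation}\label{intro}
a(x)+a(-x)=o\big(f_r(x)\log x\big)\qquad\mbox{whenever}\quad EZ=\infty,
\end{equation}
and that no better rate holds in general, even for $a(x)$ alone and for symmetric walks. In particular, \textit{the lower limit in (\ref{liminf}) cannot be replaced by a limit}. We then determine how fast $EZ$ must diverge to rule out this behaviour. For instance, $a(x)/f_r(x)\to0$ if $E[Z;Z\le x]\ge c(\log x)^{2+\de}$ for large $x$ with some $c,\de>0$, and this is false for $\de=0$.

Finally we settle another question recorded in \cite[Section 1]{U}, Kesten's conjecture that the series (\ref{def_a}) converges absolutely. As reported there, Kesten obtained this under additional conditions.

\section{Statements of results}

Put $\phi(t)=Ee^{itX}$ and $\psi=1-\phi$, and define
\begin{gather*}
\ell_+(x)=E[Z\wedge x],\qquad \mu(x)=E[Z;Z\le x],\qquad
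K(x)=\sup_{1\le y\le x}\frac{f_r(y)}{\ell_+(y)},\\
h(x)=P[|X|>x]+\frac{E[X^2;|X|\le x]}{x^2}+\frac{\big|E[X;|X|\le x]\big|}{x}.
\end{gather*}
The function $h$ is that of Pruitt \cite{P}. We write $\asymp$ when the ratio of the two sides stays between positive constants. Let $g(x,y)$, $x,y\ge1$, be the Green function of the walk killed on entering $(-\infty,0]$.

\begin{theorem}\label{thm1}
{\rm (i)} There is a universal constant $C$ such that, for all sufficiently large integers $x$,
\begin{equation}\label{main}
\frac{K(x)}4\le g(x,x)\le a(x)+a(-x)\le C\int_1^x\frac{K(y)}y\,dy\le CK(x)\log x .
\end{equation}
Moreover $K(x)\asymp\sup_{1\le y\le x}1/[yh(y)]$, with universal constants.

{\rm (ii)} If $EZ=\infty$, then as $x\to\infty$
\[
a(x)+a(-x)=o\Big(\int_1^x\frac{f_r(y)}y\,dy\Big),
\]
and in particular (\ref{intro}) holds.
\end{theorem}

The second theorem gives conditions under which the logarithm can be dropped.

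\begin{theorem}\label{thm2}
Let $EZ=\infty$. Then
\begin{equation}\label{lim}
\lim_{x\to\infty}\frac{a(x)+a(-x)}{f_r(x)}=0
\end{equation}
under any one of the following conditions:
\vskip2mm
{\rm (a)}\quad $\displaystyle\int^\infty\frac{\log x}{x\,\mu(x)}\,dx<\infty$;
\vskip2mm
{\rm (b)}\quad $\displaystyle\liminf_{x\to\infty}f_r(\la x)/f_r(x)>1$ for some $\la>1$;
\vskip2mm
{\rm (c)}\quad $\displaystyle\liminf_{t\downarrow0}|\psi(t)|/h(1/t)>0$.
\end{theorem}

\begin{corollary}\label{cor1}
Let $EZ=\infty$. Then (\ref{lim}) holds if
\begin{equation}\label{Feller}
x^2P[|X|>x]=O\Big(E[X^2;|X|\le x]+x\big|E[X;|X|\le x]\big|\Big),
\end{equation}
and in particular if $X$ is in the domain of attraction of any stable law.
\end{corollary}

The next theorem shows that the logarithms in Theorem \ref{thm1} and the test (a) are best possible.

\begin{theorem}\label{thm3}
{\rm (i)} Let $0<\gamma<2$, and let $\de(x)>0$ tend to zero as $x\to\infty$. There is a symmetric, irreducible and recurrent walk with $E|X|^\gamma<\infty$ and $EZ=\infty$ such that
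\[
\limsup_{x\to\infty}\frac{a(x)}{\de(x)f_r(x)\log x}=\infty
\qquad\mbox{and}\qquad
\limsup_{x\to\infty}\frac{a(x)}{K(x)\log x}>0 .
\]

{\rm (ii)} Let $\ell$ be a positive, non-decreasing, slowly varying function on $[1,\infty)$ with $\int_1^\infty dx/[x\ell(x)]=\infty$. There is a symmetric, irreducible and recurrent walk such that
\[
\liminf_{x\to\infty}\frac{\mu(x)}{\ell(x)\log x}>0
\qquad\mbox{and}\qquad
\limsup_{x\to\infty}\frac{a(x)}{f_r(x)}=\infty .
\]
\end{theorem}

Theorems \ref{thm2}(a) and \ref{thm3}(ii) combine into the following criterion.

\begin{corollary}\label{cor2}
Let $\ell$ be positive, non-decreasing and slowly varying. Then $a(x)/f_r(x)\to0$ for every walk with $\liminf\mu(x)/[\ell(x)\log x]>0$ if and only if $\int_1^\infty dx/[x\ell(x)]<\infty$.
\end{corollary}

\begin{remark}
(a) The lower bound in (\ref{main}) has the exact order if $EZ<\infty$, by \cite[Theorem 1]{U}. It also has the exact order whenever $\liminf K(\la x)/K(x)>1$ for some $\la>1$, for then the integral in (\ref{main}) is $O(K(x))$.

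(b) If $EX=0$, then $x^2h(x)\le2E[X^2\wedge x|X|]\le4m(x)$. Hence (\ref{main}) contains the lower bound $cx/m(x)$ of \cite{Upot}. Condition (H) of that paper gives $|\psi(t)|\ge ct^2m(1/t)$ for small $t$ \cite[Lemma 17]{Upot}, and so it implies our condition (c).

(c) The examples of Theorem \ref{thm3} have a simple explanation. A walk with many short steps and rare steps $\pm L$ behaves for a long time like a planar walk, whose potential function is logarithmic. A half-line, in contrast, can be reached by a single long step.

(d) The conditions of Theorem \ref{thm2} are sufficient ones. Condition (a) is sharp in the sense of Corollary \ref{cor2}, but we do not give a necessary and sufficient condition for an individual walk to satisfy (\ref{lim}).
\end{remark}

\begin{theorem}\label{thm4}
If the walk is aperiodic, that is, $|\phi(t)|<1$ for $0<|t|\le\pi$, then $\sum_{n}|p^n(0)-p^n(-x)|<\infty$ for every $x\in\Z$.
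\end{theorem}

Aperiodicity is needed here. For a periodic walk $p^n(0)p^n(-1)=0$ for all $n$, while $\sum p^n(0)=\infty$.

Section 3 states the known results that we use and derives some lemmas from them. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6; the central step is Proposition \ref{prop} in Section 4. Section 7 proves Theorem \ref{thm4} and can be read independently.

\section{Preliminary lemmas}

In Sections 3 and 4, $C$ and $c$ denote universal positive constants, and the constants in $\asymp$ are universal too. Constants in $O(\cdot)$ may depend on the walk. For $\Re\zeta\ge0$ put
\[
\hat u(\zeta)=\frac1{1-Ee^{-\zeta Z}},\qquad \hat v(\zeta)=\frac1{1-Ee^{-\zeta W}} .
\]
These functions are analytic and have positive real part in $\Re\zeta>0$. The next two theorems are found in \cite[Sections 7, 17--19, 28--30]{S} and \cite[Chapters XII, XVIII]{F}.

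\vskip2mm\noindent
{\bf Theorem A.} {\it
{\rm (i)} $\psi(t)=(1-Ee^{itZ})(1-Ee^{-itW})$ for $t\in\R$.

{\rm (ii)} $g(x,y)=\sum_{z=1}^{x\wedge y}v(x-z)u(y-z)$ for $x,y\ge1$.

{\rm (iii)} $\log\hat u(\theta)=\sum_{n\ge1}n^{-1}E[e^{-\theta S_n};S_n>0]$ for $\theta>0$.

{\rm (iv)} $\sigma^2<\infty$ if and only if both $EZ$ and $EW$ are finite.}

\vskip2mm\noindent
{\bf Theorem B.} {\it The function $t^{-2}\Re\psi(t)$ is bounded away from zero on $(0,\pi]$. For $x\neq0$,
\begin{equation}\label{Fourier}
a(x)+a(-x)=\frac2\pi\int_0^\pi(1-\cos xt)\Re\frac1{\psi(t)}\,dt,
\end{equation}
and this number is the value at $(x,x)$ of the Green function of the walk killed at the origin.}

\vskip2mm
We also need the sumset inequality of Raikov \cite{R}; see also Kneser \cite{Kn}.

\vskip2mm\noindent
{\bf Theorem C.} {\it If $A$ and $B$ are non-empty compact subsets of the circle group with Haar probability measure $\mathrm m$, then $\mathrm m(A+B)\ge[\mathrm m(A)+\mathrm m(B)]\wedge1$.}

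\vskip2mm
The first assertion of the following lemma is Erickson's inequality \cite[Lemma 1]{E}.

\begin{lemma}\label{renewal}
For $0<x\le y$,
\[
x\le U(x)E[Z\wedge x]\le2x,\qquad \frac{U(y)}y\le\frac{2U(x)}x,\qquad \hat u(1/x)\asymp U(x).
\]
The same holds with $(f_r,W,\hat v)$ in place of $(U,Z,\hat u)$. Moreover $K(y)/y\le2K(x)/x$ for $1\le x\le y$.
\end{lemma}

\begin{proof}
The first $n$ with $Z_1+\cdots+Z_n\ge x$ has mean $U(x)$, and for this $n$ the sum $\sum_{i\le n}(Z_i\wedge x)$ lies in $[x,2x]$. Wald's identity gives the first relation, and the second follows from it. So does the third, because $1-Ee^{-Z/x}\asymp E[Z\wedge x]/x$. The argument for $W$ is the same. Finally, $f_r(z)/\ell_+(z)\le2(y/x)f_r(x)/\ell_+(x)$ for $x\le z\le y$.
\end{proof}

Put $Q(y)=E[Z^2;Z\le y]$, and read $1/0$ as $\infty$.

\begin{lemma}\label{level}
For $\theta,\la>0$ let $\Lambda(\theta,\la)=\Leb\{t\in[\theta,2\theta]:|\psi(t)|\le\la\}$. Then
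\begin{align}
\Lambda(\theta,\la)&\le C\theta\sqrt{\la\,U(1/\theta)f_r(1/\theta)},\label{lev1}\\
\Lambda(\theta,\la)&\le C\la\,\frac{f_r(1/\theta)}{\theta\,Q(1/\theta)}.\label{lev2}
\end{align}
\end{lemma}

\begin{proof}
We begin with the usual proof of Kolmogorov's weak type inequality. For $M>0$ the function $H=\Re\,(1+M/\hat u)^{-1}$ is harmonic in $\Re\zeta>0$, is continuous up to the boundary, and takes values in $[0,1]$. It is at least $1/2$ where $|\hat u|\ge M$, and $H(\theta)\le\hat u(\theta)/M$. The Poisson kernel for the point $\theta$ is at least $1/(5\pi\theta)$ on $|t|\le2\theta$. Hence
\begin{equation}\label{weak}
\Leb\{|t|\le2\theta:|\hat u(it)|\ge M\}\le10\pi\theta\,\hat u(\theta)/M,
\end{equation}
and likewise for $\hat v$.

If $|\psi(t)|\le\la$, then by Theorem A(i)
\[
|\hat u(it)|\ge\sqrt{\hat u(\theta)/[\la\hat v(\theta)]}\qquad\mbox{or}\qquad
|\hat v(it)|\ge\sqrt{\hat v(\theta)/[\la\hat u(\theta)]}.
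\]
Thus (\ref{lev1}) follows from (\ref{weak}) and Lemma \ref{renewal}.

Since $1-\cos s\ge s^2/3$ for $|s|\le2$, we have $|1-Ee^{itZ}|\ge\theta^2Q(1/\theta)/3$ on $[\theta,2\theta]$. On this interval $|\psi(t)|\le\la$ therefore forces $|\hat v(it)|\ge\theta^2Q(1/\theta)/(3\la)$, and (\ref{weak}) for $\hat v$ gives (\ref{lev2}).
\end{proof}

For L\'evy processes an estimate of the following kind is due to Grzywny \cite[Corollary 5]{G}.

\begin{lemma}\label{product}
$U(x)f_r(x)h(x)\asymp1$ for $x\ge1$. Consequently $f_r(x)/\ell_+(x)\asymp1/[xh(x)]$.
\end{lemma}

\begin{proof}
Let $\la=\max_{0\le t\le1/x}|\psi(t)|$, $h_0=E[1\wedge(X/x)^2]$ and $b=E[X;|X|\le x]$, so that $h(x)=h_0+|b|/x$. We have
\[
|\psi(t)+itb|\le2h_0\quad(0\le t\le1/x),\qquad x\int_0^{1/x}\Re\psi(t)\,dt\ge h_0/7,
\]
the latter because $1-s^{-1}\sin s\ge(1\wedge s^2)/7$. Hence $\la\asymp h(x)$.

For $0\le t\le1/x$ we have $|1-Ee^{itZ}|\le2\ell_+(x)/x\le4/U(x)$, and similarly for $W$. So $\la\le16/[U(x)f_r(x)]$. Conversely, (\ref{lev1}) with $\theta=1/(2x)$ gives $\la U(2x)f_r(2x)\ge c$. Lemma \ref{renewal} completes the proof.
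\end{proof}

The next fact is standard for negative definite functions.

\begin{lemma}\label{subadd}
The function $|\psi|^{1/2}$ is even and subadditive on $\R$.
\end{lemma}

\begin{proof}
We have $\psi(-t)=\overline{\psi(t)}$ and
\[
\psi(s+t)=\psi(s)+\psi(t)-E[(1-e^{isX})(1-e^{itX})].
\]
By Schwarz' inequality the last term has modulus at most $2\sqrt{\Re\psi(s)\Re\psi(t)}$.
\end{proof}

\begin{lemma}\label{harmonic}
Let $(\tilde S_\tau)_{\tau\ge0}$ be the walk run by an independent Poisson clock of rate one. Then for $x\ge1$
\[
\int_0^\infty E[\tilde S_\tau;0<\tilde S_\tau\le x]\,\frac{d\tau}\tau\le U(x)\mu(x).
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let $\nu(k)=\sum_{n\ge1}p^n(k)/n=\int_0^\infty P[\tilde S_\tau=k]\,d\tau/\tau$. Differentiating the identity of Theorem A(iii) and comparing coefficients gives $k\nu(k)=\sum_{j=1}^kjP[Z=j]u(k-j)$. Now sum over $1\le k\le x$.
\end{proof}

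\section{Proof of Theorem \ref{thm1}}

For $x\ge2$ put
\[
J(x)=\int_{1/x}^{2/x}\frac{dt}{|\psi(t)|},\qquad
J_0(x)=\int_{1/x}^{2/x}\Re\frac1{\psi(t)}\,dt,\qquad
\omega(x)=\sup_{0<t\le2/x}\frac{t^2}{|\psi(t)|}.
\]
Then $0\le J_0\le J$. By Theorem B, $\omega$ is bounded. By Fatou's lemma, $\omega(x)\to0$ if $\sigma^2=\infty$.

\begin{proposition}\label{prop}
For $1\le y\le x/2$,
\[
J(x)\le C\bigg[\sup_{y\le z\le x}\frac{f_r(z)}{\ell_+(z)}
+\min\Big\{y\,\omega(x),\frac{yf_r(y)}{Q(y)}\Big\}+\frac{y^2\omega(x)}x\bigg].
\]
\end{proposition}

The idea of adding a level set of $\psi$ to itself comes from Hal\'asz' work \cite{H} on concentration functions. We use it to carry a level set to a higher frequency, chosen so that Lemma \ref{level} is effective there.

\begin{proof}
Let $t_0$ minimize $|\psi|$ on $I=[1/x,2/x]$, and put
\[
s_0=|\psi(t_0)|^{1/2}>0,\qquad N=\lfloor1/(yt_0)\rfloor\ge1 .
\]
Then $y\le1/(Nt_0)\le2y$ and $t_0^2/s_0^2\le\omega(x)$. For $s\ge s_0$ let $D_s=\{t\in I:|\psi(t)|\le s^2\}$, a non-empty compact set. Write $\Leb D_s=\eta t_0$, where $\eta=\eta(s)\le1$. By Fubini's theorem
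\begin{equation}\label{layer}
J(x)=2\int_{s_0}^\infty\frac{\eta(s)t_0}{s^3}\,ds .
\end{equation}
The range $s>Ns_0$ contributes at most
\[
\frac{t_0}{(Ns_0)^2}=\frac{t_0}{(Nt_0)^2}\cdot\frac{t_0^2}{s_0^2}\le\frac{8y^2\omega(x)}x .
\]

Now fix $s\in[s_0,Ns_0]$. We claim that for positive integers $k,n$ with $ks\le ns_0\le2ks$,
\begin{equation}\label{sumset}
\Lambda(nt_0,\,35\,kn\,ss_0)\ge nt_0\,(k\eta\wedge1).
\end{equation}
Indeed, $I$ has length at most $t_0$, so the image of $D_s$ in the circle $\R/t_0\Z$ has Haar measure $\eta$. By Theorem C its $k$-fold sumset $A$ has measure at least $k\eta\wedge1$. The points of $[nt_0,2nt_0]$ that project into $A$ thus form a set of Lebesgue measure at least $nt_0(k\eta\wedge1)$. Each such point has the form
\[
t=t_1+\cdots+t_k+jt_0,\qquad t_1,\ldots,t_k\in D_s,\quad j\in\Z .
\]
Since $0<t_i\le2t_0$, we have $-2k\le j\le2n$. Lemma \ref{subadd} gives
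\[
|\psi(t)|^{1/2}\le ks+|j|s_0\le3ks+2ns_0\le(7ks)\wedge(5ns_0),
\]
which proves (\ref{sumset}). We apply it in two ways.

\vskip2mm
{\it Case 1: $\eta\ge s/(Ns_0)$.} Take $k=\lfloor1/\eta\rfloor$ and $n=\lceil ks/s_0\rceil$. Then $\frac12\le k\eta\le1$, $ks\le ns_0\le2ks$ and $n\le N$. Hence $z:=1/(nt_0)$ lies in $[y,x]$. Comparing (\ref{sumset}) with (\ref{lev1}) gives $1\le Ckn\,ss_0U(z)f_r(z)$. Therefore
\[
\eta t_0\le\frac{t_0}k\le Css_0\frac{U(z)f_r(z)}z\le2Css_0\frac{f_r(z)}{\ell_+(z)} .
\]

{\it Case 2: $\eta<s/(Ns_0)$.} This inequality itself gives
\[
\eta t_0\le ss_0\cdot\frac{t_0^2}{s_0^2}\cdot\frac1{Nt_0}\le2ss_0\,y\,\omega(x).
\]
Next take $n=N$ and $k=\lfloor Ns_0/s\rfloor$. Then $ks\le ns_0\le2ks$ and $k\eta<1$. Comparing (\ref{sumset}) with (\ref{lev2}) and cancelling $kn$, we get
\[
\eta t_0\le Css_0\frac{yf_r(2y)}{Q(y)}\le4Css_0\frac{yf_r(y)}{Q(y)} .
\]

In both cases $\eta t_0\le CBss_0$, where $B$ is the sum of the first two terms in the bracket of the proposition. So the range $s_0\le s\le Ns_0$ contributes at most $2CB$ to (\ref{layer}).
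\end{proof}

\textit{Proof of} (i). The last assertion follows from Lemma \ref{product}.

Killing on a larger set decreases the Green function, so $g(x,x)\le a(x)+a(-x)$ by Theorem B. By time reversal, $g(k,z)$ is the mean number of visits to $k$ by the killed dual walk started at $z$. Hence $g(k,z)\le g(k,k)$. Theorem A(ii) now gives (cf.\ \cite[Lemma 2.1]{Uexit})
\[
2k\,g(k,k)\ge\sum_{z=1}^{2k}g(k,z)=\sum_{w=1}^kv(k-w)U(2k-w+1)\ge f_r(k)U(k).
\]
It also shows that $g(k,k)$ is non-decreasing. For $1\le y\le x$ and $k=\lceil y\rceil$ we obtain
\[
\frac{f_r(y)}{\ell_+(y)}\le\frac{f_r(y)U(y)}y\le\frac{2f_r(k)U(k)}k\le4g(x,x).
\]
This is the lower bound.

For the upper bound, Proposition \ref{prop} with $y=1$ gives $J(x)\le C[K(x)+\omega(x)]$. If $\sigma^2=\infty$, then $\omega\to0$ while $K\ge1$. If $\sigma^2<\infty$, then $EZ<\infty$ and so $K\to\infty$. In either case
\begin{equation}\label{JK}
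J(x)\le CK(x)\qquad\mbox{for all sufficiently large }x .
\end{equation}
If $1/t\le y\le2/t$, then $1-\cos xt\le2(1\wedge x^2/y^2)$. For $0<t\le1/2$ we average this inequality over $y\in[1/t,2/t]$ with respect to $dy/y$ and substitute in (\ref{Fourier}). This yields
\[
a(x)+a(-x)\le C\int_2^\infty\Big(1\wedge\frac{x^2}{y^2}\Big)J_0(y)\frac{dy}y+O(1).
\]
On $y>x$ we use (\ref{JK}) and $K(y)\le2yK(x)/x$. Thus for large $x$
\begin{equation}\label{aJ}
a(x)+a(-x)\le C\int_2^xJ_0(y)\frac{dy}y+CK(x)+O(1).
\end{equation}
By Lemma \ref{renewal}, $K(x)\le C\int_{x/2}^xK(y)dy/y$. Also $\int_1^xK(y)dy/y\ge\log x\to\infty$. So (\ref{JK}) and (\ref{aJ}) give the upper bound in (\ref{main}).

\vskip2mm
\textit{Proof of} (ii). For $1\le y\le x$ we have $K(x)\le K(y)+f_r(x)/\ell_+(y)$. Since $f_r(x)\to\infty$ and $\ell_+(y)\to EZ=\infty$, it follows that
\begin{equation}\label{Ko}
K(x)=o(f_r(x)).
\end{equation}
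Now apply (i). \qed

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor1}}

Under (b), comparison with a geometric series gives $\int_1^xf_r(y)dy/y=O(f_r(x))$, and Theorem \ref{thm1}(ii) applies. In the other two cases it suffices, by (\ref{aJ}) and (\ref{Ko}), to prove
\begin{equation}\label{goal}
\int_2^xJ_0(y)\frac{dy}y=o(f_r(x)).
\end{equation}

\textit{Proof under} (a). Let $x$ be large and put $r=x^{1/3}$. The intervals $(y/2,y]$ with $y=2^{-i}r$, $0\le i\le\log_2r$, cover $[1,r]$. So for one of these $y$
\[
\frac{Q(y)}y\ge\frac12E[Z;\,y/2<Z\le y]\ge\frac{\mu(r)}{2(1+\log_2r)} .
\]
Apply Proposition \ref{prop} with this $y$. We have $\ell_+(z)\ge Q(y)/y$ for $z\ge y$, and $y^2/x\le1/y\le y/Q(y)$. Each of the three terms is therefore $O(f_r(x)y/Q(y))$, and
\[
\frac{J(x)}{f_r(x)}=O\Big(\frac{\log x}{\mu(x^{1/3})}\Big).
\]
By (a) and a change of variable, $\int_2^\infty J(y)\,dy/[yf_r(y)]<\infty$. Since $f_r$ is non-decreasing and unbounded, (\ref{goal}) follows by dominated convergence.

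\vskip2mm
\textit{Proof under} (c). Here we must use the argument of $\psi$ as well as its modulus. All arguments are taken in $[-\pi/2,\pi/2]$. By Theorem A(i),
\[
\arg\psi(t)=\arg\hat u(it)-\arg\hat v(it)\qquad(t\notin2\pi\Z).
\]
The bounded harmonic function $\arg\hat u$ is the Poisson integral of its boundary values, which are odd in $t$. Differentiate it in the imaginary direction at a point $\theta>0$. The Cauchy--Riemann equations give
\[
\frac{\hat u'(\theta)}{\hat u(\theta)}=\frac4\pi\int_0^\infty\frac{\theta t}{(\theta^2+t^2)^2}\arg\hat u(it)\,dt,
\]
and the same holds for $\hat v$. With $w(\theta)=\theta\hat u(\theta)$ we obtain
\begin{equation}\label{angle}
\frac4\pi\int_0^\infty\frac{\theta t}{(\theta^2+t^2)^2}\Big[\frac\pi2+\arg\psi(t)\Big]dt
=\frac{w'(\theta)}{w(\theta)}-\frac{\hat v'(\theta)}{\hat v(\theta)} .
\end{equation}
The integrand is non-negative, and $\theta t/(\theta^2+t^2)^2\ge1/(25\theta^2)$ on $[\theta,2\theta]$.

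By (c) and Lemmas \ref{renewal} and \ref{product}, there is a constant $M$ such that for small $\theta$ and $t\in[\theta,2\theta]$
\[
\Re\frac1{\psi(t)}=\frac{\cos\arg\psi(t)}{|\psi(t)|}\le M\hat u(\theta)\hat v(\theta)\Big[\frac\pi2+\arg\psi(t)\Big].
\]
Together with (\ref{angle}) this gives
\[
J_0(1/\theta)/\theta\le25M\big[w'(\theta)\hat v(\theta)-w(\theta)\hat v'(\theta)\big].
\]
The function $\hat v$ is decreasing. The function $w$ is increasing, because $1-Ee^{-\theta Z}$ is concave, and $w(0+)=1/EZ=0$. Hence for small $\de>0$ and $x>1/\de$,
\[
\int_{1/\de}^xJ_0(y)\frac{dy}y=\int_{1/x}^\de J_0(1/\theta)\frac{d\theta}\theta\le50M\,w(\de)\hat v(1/x).
\]
Since $\hat v(1/x)\asymp f_r(x)\to\infty$ and $w(\de)$ is arbitrarily small, (\ref{goal}) follows. \qed

\vskip2mm
\textit{Proof of Corollary \ref{cor1}.} Put $t=1/x$, $q=P[|X|>x]$ and $H=h(x)-q$. By (\ref{Feller}), $q\le MH$ for some $M$ and all large $x$. We have $t^2E[X^2;|X|\le x]\le3\Re\psi(t)$, and
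\[
t\big|E[X;|X|\le x]\big|\le|E\sin tX|+\tfrac16t^2E[X^2;|X|\le x]+E[\,|\sin tX|;|X|>x].
\]
By Schwarz' inequality the last term is at most $\sqrt{2q\Re\psi(t)}$. Thus
\[
H\le5|\psi(t)|+\sqrt{2MH|\psi(t)|}\le(5+M)|\psi(t)|+H/2 .
\]
As $h(x)\le(1+M)H$, condition (c) holds. In the domain of attraction of a stable law of index $\alpha$, the ratio $x^2P[|X|>x]/E[X^2;|X|\le x]$ tends to $(2-\alpha)/\alpha$ \cite[Section XVII.5]{F}, so (\ref{Feller}) is satisfied. \qed

\section{Proof of Theorem \ref{thm3}}

Our examples use the familiar device of widely separated atoms. An earlier example of irregular behaviour of $a$ is in \cite[Section 8.2]{Upot}.

In this section $X$ is symmetric, so that $\psi\ge0$. By the Chung--Fuchs criterion \cite[Section 8]{S}, the walk is recurrent if $\int_0^\pi dt/\psi(t)=\infty$. Symmetry gives $f_r=v(0)U$. By Lemma \ref{product} there is therefore a constant $M$, depending only on the walk, such that
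\begin{equation}\label{fsym}
U(x)\le f_r(x)\le M\big/\sqrt{P[|X|=L]}\qquad(1\le x<L).
\end{equation}
For even $L$ put
\[
I(L)=\frac1\pi\int_0^\pi\frac{1-\cos(Lt/2)}{\psi(t)}\,dt .
\]
If the walk is recurrent, then $I(L)=a(L/2)$. The next lemma does not assume recurrence.

\begin{lemma}\label{atoms}
Let $\ep>0$ and $R\ge1$, and let $L\ge40R$ be even. Let $\rho$ be a positive non-decreasing function on $[R,L]$ such that $\rho(y)\le y\sqrt\ep$ and
\[
\psi(t)\le\ep(1-\cos Lt)+t^2\rho(1/t)^2\qquad(1/L\le t\le1/R).
\]
Then
\[
I(L)\ge\frac1{60\pi^2\sqrt\ep}\int_{4R}^{L/2\pi}\frac{dy}{y\rho(y)} .
\]
\end{lemma}

\begin{proof}
Put $t_j=2\pi j/L$, and consider the odd $j\ge3$ with $t_j\le1/(2R)$. Let $\rho_j=\rho(1/t_j)$ and $\de_j=t_j\rho_j/(L\sqrt\ep)\le1/L$. The intervals $[t_j,t_j+\de_j]$ are disjoint and lie in $[1/L,1/R]$. On the $j$th one, $1-\cos(Lt/2)\ge1$ and
\[
\psi(t)\le\tfrac12\ep L^2\de_j^2+4t_j^2\rho_j^2\le5t_j^2\rho_j^2 .
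\]
Since $\log[j/(j-2)]\le6/j$, this interval contributes to $I(L)$ at least
\[
\frac{\de_j}{5\pi t_j^2\rho_j^2}=\frac1{10\pi^2\sqrt\ep\,j\rho_j}
\ge\frac1{60\pi^2\sqrt\ep}\int_{1/t_j}^{1/t_{j-2}}\frac{dy}{y\rho(y)} .
\]
The value $j=3$ is admissible, and the largest admissible $j$ has $t_j\ge\frac35t_{j+2}>1/(4R)$. Summing over $j$ proves the lemma.
\end{proof}

\textit{Proof of} (i). Fix $\alpha$ with $\gamma\vee1<\alpha<2$. Let $L_0=1$, and choose even integers $L_k\ge4$, $k\ge1$, so that
\[
L_k\ge2L_{k-1}^2,\qquad \log L_k\ge L_{k-1},\qquad \de(L_k/2)\le1/(kL_{k-1}).
\]
Put $\ep_k=L_k^{-\alpha}$. Then $\sum_{k\ge1}\ep_k\le1/2$, and $\sum_{i>k}\ep_i\le L_k^{-2}$ for $k\ge1$. Let $p(\pm L_k)=\ep_k/2$ for $k\ge1$, and divide the remaining mass equally between $\pm1$. This walk is irreducible and has mean zero, so it is recurrent. Also $E|X|^\gamma<\infty=\sigma^2$. By symmetry and Theorem A(iv), $EZ=\infty$.

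Put $x_k=L_k/2$ and $s_k^2=E[X^2;|X|<L_k]$, so that $\frac12\le s_k^2\le L_{k-1}^2$. For $t\ge1/L_k$,
\[
\psi(t)-\ep_k(1-\cos L_kt)\le\tfrac12s_k^2t^2+2L_k^{-2}\le9s_k^2t^2 .
\]
For large $k$, Lemma \ref{atoms} applies with $\rho\equiv3s_k$ and $R=3s_k/\sqrt{\ep_k}\le3L_k^{\alpha/2}\log L_k$. It gives
\begin{equation}\label{alow}
a(x_k)\ge\frac{c_\alpha\log x_k}{s_k\sqrt{\ep_k}}
\end{equation}
with a constant $c_\alpha>0$. By (\ref{fsym}),
\[
\frac{a(x_k)}{\de(x_k)f_r(x_k)\log x_k}\ge\frac{c_\alpha}{ML_{k-1}\de(x_k)}\ge\frac{c_\alpha k}M\longrightarrow\infty .
\]

For $L_{k-1}\le y\le x_k$ we have $yh(y)\ge y\ep_k+s_k^2/y\ge2s_k\sqrt{\ep_k}$. For $1\le y\le L_{k-1}$ we have $yh(y)\ge1/(2L_{k-1})$, which exceeds $s_k\sqrt{\ep_k}$ for large $k$. By Lemma \ref{product}, $K(x_k)=O(1/[s_k\sqrt{\ep_k}])$. Together with (\ref{alow}) this proves the second assertion.

\vskip2mm
\textit{Proof of} (ii). Here $c_1,c_2,\ldots$ are positive constants that depend only on $\ell$. Put $s(y)=\kappa\ell(y^4)$ and
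\[
q_0=s(1)^2,\qquad q_j=4^{-j}\big[s(2^j)^2-s(2^{j-1})^2\big]\quad(j\ge1),
\]
where $\kappa>0$ is so small that $\sum q_j\le1/2$. The function $s$ is non-decreasing and slowly varying, and $\int_1^\infty dy/[ys(y)]=\infty$. By slow variation, for $y\ge1$,
\begin{equation}\label{backg}
c_1s(y)^2\le\sum_{2^j\le y}4^jq_j\le\sum_{j\ge0}(4^j\wedge y^2)q_j\le c_2s(y)^2 .
\end{equation}

Let $L_0=2$. We shall choose even integers $L_k\ge4L_{k-1}^4$, and we put $\ep_k=L_{k-1}^{-2}$ for $k\ge1$. Then $\sum_{i>k}\ep_i\le2L_k^{-2}$ for $k\ge0$. Let $X$ be symmetric, and let the law of $|X|$ be the sum of the masses $q_j$ at $2^j$ ($j\ge0$), the masses $\ep_k$ at $L_k$ ($k\ge1$), and the remaining mass at $0$. Since $q_0>0$, the walk is irreducible.

However the sequence is chosen, we have for $1/L_k\le t\le1$
\[
\psi(t)-\ep_k(1-\cos L_kt)\le2c_2t^2s(1/t)^2+t^2L_{k-1}^2+4L_k^{-2}\le t^2\rho_k(1/t)^2,
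\]
where $\rho_k=c_3L_{k-1}s$. Take $R_k\ge1$ such that $\rho_k(y)\le y\sqrt{\ep_k}$ for all $y\ge R_k$. Note that $\ep_k$, $\rho_k$ and $R_k$ are determined by $L_{k-1}$, and that $\int^\infty dy/[y\rho_k(y)]=\infty$. By Lemma \ref{atoms} we can therefore choose the $L_k$ successively so that $I(L_k)\ge k/\sqrt{\ep_k}$. Then $\int_0^\pi dt/\psi=\infty$, so the walk is recurrent. By (\ref{fsym}),
\[
a(L_k/2)/f_r(L_k/2)\ge k/M\longrightarrow\infty .
\]

It remains to bound $\mu(x)$ from below for large $x$. If $L_k\le x<L_k^4$, the first step alone gives
\[
\mu(x)\ge L_k\,p(L_k)\ge L_k\ep_k/2\ge L_k^{1/2}\ge x^{1/8},
\]
which is more than enough.

Now let $L_{k-1}^4\le x<L_k$ and $\sqrt x\le\tau\le x$. Splitting the jump measure, write
\[
\tilde S_\tau=Y+Y'+L_kB+D
\]
with independent symmetric compound Poisson summands. Here $Y$ comes from the masses $q_j$ with $2^j\le\sqrt\tau$, and $Y'$ from the other $q_j$ together with the $\ep_i$, $i<k$. The term $L_kB$ comes from $\ep_k$, and $D$ from the $\ep_i$, $i>k$.

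We have $P[D=0]\ge\exp(-2xL_k^{-2})\ge1/2$. The variable $B$ is a rate one simple random walk at time $\ep_k\tau\ge1$, so $P[B=0]\ge c_4/\sqrt{\ep_k\tau}$. By (\ref{backg}), $V:=EY^2\ge c_1\tau s(\sqrt\tau)^2$, and hence
\[
EY^4\le3V^2+\tau V\le c_5V^2 .
\]
The Paley--Zygmund inequality and symmetry give $P[Y+Y'\ge\sqrt V/2]\ge c_6$. Discarding jumps larger than $x$ and using Chebyshev's inequality, we also get
\[
P[\,|Y+Y'|>x]\le\frac{\tau\,[c_2s(x)^2+L_{k-1}^2]}{x^2}\le\frac{c_2s(x)^2+\sqrt x}x\le\frac{c_6}2
\]
for large $x$. Restricting to the event $\{B=D=0\}$, we conclude that
\[
E[\tilde S_\tau;0<\tilde S_\tau\le x]\ge c_7\frac{s(\sqrt\tau)}{\sqrt{\ep_k}}\ge c_7\kappa\frac{\ell(x)}{\sqrt{\ep_k}} .
\]
Integrate this over $\sqrt x\le\tau\le x$ with respect to $d\tau/\tau$. By Lemma \ref{harmonic} and (\ref{fsym}), $\mu(x)\ge c_7\kappa\,\ell(x)\log x/(2M)$. \qed

\section{Proof of Theorem \ref{thm4}}

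In this section $C$ and $c$ may depend on the walk. Recurrence is not used.

Let $X'$ be an independent copy of $X$. By aperiodicity, $1-|\phi(t)|^2=E[1-\cos t(X-X')]\ge ct^2$ for $|t|\le\pi$. If $p(z)>0$, then
\[
\Re\psi(t)\le2E[1-\cos t(X-z)]+z^2t^2\le\frac2{p(z)}\big(1-|\phi(t)|^2\big)+z^2t^2 .
\]
Hence
\begin{equation}\label{modulus}
1-|\phi(t)|\ge c\,\big[t^2+\Re\psi(t)\big]\qquad(|t|\le\pi).
\end{equation}

Choose $j_0\ge1$ so that $[-2^{j_0},2^{j_0}]$ contains two points $z\ne z'$ of the support of $p$. Let $\chi\ge0$ be a smooth even function supported in $\{1/4\le|t|\le1\}$, with $\sum_{j\in\Z}\chi(2^jt)=1$ for $t\ne0$. We have
\[
p^n(0)-p^n(-x)=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{ixt})\phi(t)^n\,dt,
\]
and for fixed $x$
\[
1-e^{ixt}=-ixt\sum_{j\ge j_0}\chi(2^jt)+O(t^2).
\]
By (\ref{modulus}), $\sum_n\int_{-\pi}^\pi t^2|\phi|^ndt<\infty$. It therefore suffices to prove that
\[
\sum_{j\ge j_0}A_j<\infty,\qquad\mbox{where}\quad A_j=\sum_{n=0}^\infty\Big|\int t\chi(2^jt)\phi(t)^n\,dt\Big| .
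\]

We write $r=2^j$ throughout. Let $b_j$, $\sigma_j^2$ and $V_j$ be the mean, second moment and variance of $X{\bf1}_{\{|X|\le r\}}$, and put
\[
q_j=P[|X|>r],\qquad m_j=E[X^2\wedge r^2]=\sigma_j^2+r^2q_j,\qquad d_j=m_j-m_{j-1}.
\]
The sequence $m_j$ is non-decreasing, and
\begin{equation}\label{dj}
r^2q_j\le\tfrac43d_j,\qquad \sum_{j\ge1}\frac{d_j}{m_j^2}\le\frac1{m_0}<\infty .
\end{equation}
For $j\ge j_0$ we have $V_j\ge p(z)p(z')$ and $V_j\ge p(z)(z-b_j)^2$. It follows that $c\le V_j\le\sigma_j^2\le CV_j$. We divide the indices $j\ge j_0$ into two classes.

\vskip2mm
{\bf 7.1} {\sc Indices with $r^2q_j>\sigma_j^2$.} Put $\alpha=\sigma_j^2/(48r^2)$. For $1/(4r)\le|t|\le1/r$,
\[
\Re\psi(t)\ge\alpha+q_jE\big[1-\cos tX\,\big|\,|X|>r\big].
\]
For every $L>r$, integration over whole periods gives
\[
\int_0^{1/r}\frac{dt}{\alpha+q_j(1-\cos Lt)}\le\Big(\frac L{2\pi r}+1\Big)\frac{2\pi}{L\sqrt{\alpha(\alpha+2q_j)}}\le\frac C{r\sqrt{\alpha q_j}} .
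\]
By (\ref{modulus}) and Jensen's inequality,
\[
A_j\le\frac Cr\int_{1/4r}^{1/r}\frac{dt}{\Re\psi(t)}\le\frac C{\sigma_jr\sqrt{q_j}}\le\frac C{\sqrt{m_j}} .
\]
For an index in this class, (\ref{dj}) gives $d_j\ge\frac38m_j$, that is, $m_j\ge\frac85m_{j-1}$. So $m_j$ grows geometrically along the class, and the corresponding $A_j$ are summable.

\vskip2mm
{\bf 7.2} {\sc Indices with $r^2q_j\le\sigma_j^2$.} Here $V_j\asymp m_j$. Put
\[
\gamma_j(t)=\exp(ib_jt-V_jt^2/2),\qquad e_j=E\big[1\wedge|X/r|^3\big].
\]
The normal law with characteristic function $\gamma_j$ has the same first two moments as $X{\bf1}_{\{|X|\le r\}}$. Its third absolute moment is at most $C\sigma_j^3\le Cr^3e_j$. By Taylor's formula, $|\phi(t)-\gamma_j(t)|\le Ce_j$ for $|t|\le1/r$.

On the support of $\chi(r\,\cdot)$ both $|\phi|$ and $|\gamma_j|$ are at most $\exp(-cm_j/r^2)$; for $\phi$ this follows from (\ref{modulus}). Since $m_j\le r^2$, on that support
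\[
\sum_n|\phi^n-\gamma_j^n|\le Ce_jr^4/m_j^2 .
\]
Let $A_j'$ be defined as $A_j$, with $\gamma_j$ in place of $\phi$. Then $A_j\le A_j'+Cr^2e_j/m_j^2$. Splitting the range of $|X|$ dyadically, we find
\[
r^2e_j\le2^{-j}+8\sum_{i=0}^{j-1}2^{i-j}\,4^iq_i\le C2^{-j}+C\sum_{i=1}^{j-1}2^{i-j}d_i .
\]
By (\ref{dj}) and the monotonicity of $m_j$, the errors $r^2e_j/m_j^2$ are summable.

It remains to sum the $A_j'$. The $n$th term of $A_j'$ equals
\[
r^{-2}\Big|\int s\chi(s)\,e^{-nV_js^2/(2r^2)}\sin(nb_js/r)\,ds\Big| .
\]
It vanishes if $nb_j=0$. Otherwise put $\beta=|b_j|/r\le1$. The term is at most $Cr^{-2}n\beta\,e^{-cnm_j/r^2}$. Two integrations by parts show that it is also at most $Cr^{-2}(n\beta)^{-2}$, because the second derivative of $s\chi(s)e^{-\la s^2}$ is bounded uniformly in $\la\ge0$.

Put $B_j=r|b_j|$. Summing the first bound over all $n$ gives $A_j'\le CB_j/m_j^2$. Using the first bound for $n\beta\le1$ and the second for $n\beta>1$ gives $A_j'\le C/B_j$. Thus
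\[
A_j'\le\frac{CB_j}{B_j^2+m_j^2}.
\]

We show that the right side is summable over all $j\ge j_0$. Since $|b_{j+1}-b_j|\le2rq_j$, (\ref{dj}) gives $|B_{j+1}-2B_j|\le4r^2q_j\le6d_j$. Therefore
\begin{align*}
\frac{B_j}{4(B_j^2+m_j^2)}&\le\frac1{B_j+m_j}-\frac1{2B_j+m_j}\\
&\le\frac1{B_j+m_j}-\frac1{B_{j+1}+m_{j+1}}+\frac{6d_j}{m_j^2}.
\end{align*}
The first two terms telescope, and the last is summable by (\ref{dj}). This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{E} K. B. Erickson, The strong law of large numbers when the mean is undefined, Trans. Amer. Math. Soc. {\bf 185} (1973), 371--381.

\bibitem{F} W. Feller, An Introduction to Probability Theory and Its Applications, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{G} T. Grzywny, First exit times from a bounded interval for L\'evy processes, arXiv:1911.05022.

\bibitem{GLM} T. Grzywny, {\L}. Le\.zaj and M. Mi\'sta, Hitting probabilities for L\'evy processes on the real line, arXiv:1911.05149.

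\bibitem{H} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, Period. Math. Hungar. {\bf 8} (1977), 197--211.

\bibitem{Kn} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, Math. Z. {\bf 66} (1956), 88--110.

\bibitem{P} W. E. Pruitt, The growth of random walks and L\'evy processes, Ann. Probab. {\bf 9} (1981), 948--956.

\bibitem{R} D. A. Raikov, On the addition of point-sets in the sense of Schnirelmann (in Russian), Mat. Sbornik {\bf 5(47)} (1939), 425--440.

\bibitem{S} F. Spitzer, Principles of Random Walk, 2nd ed., Springer, New York, 1976.

\bibitem{U} K. Uchiyama, The potential function and ladder heights of a recurrent random walk on $\Z$ with infinite variance, Electron. J. Probab. {\bf 25} (2020), 1--24; arXiv:1805.03971.

\bibitem{Upot} K. Uchiyama, Estimates of potential functions of random walks on $\Z$ with zero mean and infinite variance and their applications, arXiv:1802.09832.

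\bibitem{Uexit} K. Uchiyama, The two-sided exit problem for a random walk on $\Z$ with infinite variance I, arXiv:1908.00303.

\end{thebibliography}

\end{document}
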